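\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conjecture}[thm]{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\odd}{odd}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1: #2.}}

\title{A short proof of the path and cycle decomposition theorems for dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gir\~ao, Granet, K\"uhn and Osthus proved that an $n$-vertex graph $G$ of linear minimum degree has a decomposition into
\begin{enumerate}[(i)]
\item at most $\frac n2+o(n)$ paths;
\item at most $\frac n2+o(n)$ cycles, provided that $G$ is Eulerian;
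\item at most $\frac{3n}2+o(n)$ cycles and edges.
\end{enumerate}
They also found the asymptotically optimal number of paths or cycles when $G$ is weakly quasirandom. Their argument rests on Szemer\'edi's regularity lemma and on the robust decomposition lemma from the proof of Kelly's conjecture.

We give a short proof of all these results which uses neither tool and never constructs a Hamilton cycle in $G$. For (i)--(iii) we need only K\"onig's edge-colouring theorem, Walecki's construction and Hoeffding's inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

How few paths or cycles are needed to partition the edges of a graph? If both are allowed, the answer is given by a theorem of Lov\'asz.

\begin{thm}[\cite{Lov}]\label{thm:Lovasz}
Every $n$-vertex graph has a decomposition into at most $\frac n2$ paths and cycles.
\end{thm}

The problem is much harder if only one kind of piece is allowed. The following two conjectures are recorded in~\cite{Lov}, and both are open. We call a graph \emph{Eulerian} if it has no vertex of odd degree; it need not be connected.

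\begin{conjecture}[Gallai]\label{conj:Gallai}
Every connected $n$-vertex graph has a decomposition into at most $\lceil\frac n2\rceil$ paths.
\end{conjecture}

\begin{conjecture}[Haj\'os]\label{conj:Hajos}
Every Eulerian $n$-vertex graph has a decomposition into at most $\lfloor\frac{n-1}2\rfloor$ cycles.
\end{conjecture}

Erd\H{o}s and Gallai made the weaker conjecture that $O(n)$ cycles and edges suffice for every $n$-vertex graph, and noted that $O(n\log n)$ do (see~\cite{EGP}). Conlon, Fox and Sudakov~\cite{CFS} lowered the bound to $O(n\log\log n)$, and proved the conjecture for graphs of linear minimum degree. Buci\'c and Montgomery~\cite{BM} reached $O(n\log^*n)$. The conjecture was recently proved by Kim~\cite{Kim} and in a preprint of OpenAI~\cite{OAI}. These linear bounds do not give the leading constants in Conjectures~\ref{conj:Gallai} and~\ref{conj:Hajos}, and we do not use them.

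Sharp constants are known for dense graphs. Glock, K\"uhn and Osthus~\cite{GKO} obtained optimal decompositions of dense quasirandom graphs which are close to regular. Gir\~ao, Granet, K\"uhn and Osthus~\cite{GGKO} then proved asymptotic versions of both conjectures for all graphs of linear minimum degree.

\subsection{Results}

We give a new proof of the three main theorems of~\cite{GGKO}. The first of these is the following.

\begin{thm}[\cite{GGKO}]\label{thm:n/2}
Given $\alpha,\delta>0$, there is $n_0$ such that every graph $G$ with $n\ge n_0$ vertices and minimum degree at least $\alpha n$ has a decomposition into
\begin{enumerate}[\upshape(i)]
\item at most $\frac n2+\delta n$ paths;
\item at most $\frac n2+\delta n$ cycles, provided that $G$ is Eulerian;
\item at most $\frac{3n}2+\delta n$ cycles and edges.
\end{enumerate}
\end{thm}

The other two give bounds which are asymptotically optimal for each individual graph. Write $\odd(G)$ for the number of vertices of odd degree in $G$. An $n$-vertex graph $G$ is \emph{weakly-$(\eps,p)$-quasirandom} if $e_G(A,B)\ge p|A||B|$ whenever $A,B$ partition $V(G)$ and both have size at least $\eps n$.

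\begin{thm}[\cite{GGKO}]\label{thm:Delta/2}
Given $\alpha,\delta,p>0$, there is $n_0$ such that every weakly-$(\frac\alpha2,p)$-quasirandom graph $G$ with $n\ge n_0$ vertices and minimum degree at least $\alpha n$ has a decomposition into
\begin{enumerate}[\upshape(i)]
\item at most $\frac12\max\{\odd(G),\Delta(G)\}+\delta n$ paths;
\item at most $\frac12\Delta(G)+\delta n$ cycles, provided that $G$ is Eulerian.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{GGKO}]\label{thm:eps}
Given $\delta,p>0$, there are $\eps>0$ and $n_0$ such that every weakly-$(\eps,p)$-quasirandom graph $G$ with $n\ge n_0$ vertices has a decomposition into at most $\frac12\max\{\odd(G),\Delta(G)\}+\delta n$ paths.
\end{thm}

The proof in~\cite{GGKO} applies the regularity lemma, forms linear forests, and ties them into cycles using a reserved subgraph. The unused part of that subgraph must then be decomposed exactly. To do so, its superregular pairs are made Eulerian and regular, and the robust decomposition lemma of K\"uhn and Osthus~\cite{KO} is applied. We keep the plan of tying linear forests into cycles. But we arrange that almost all unused edges end up inside a set of about $n^{0.999}$ vertices, where the easy $O(n\log n)$ bound disposes of them. We also replace the regularity lemma by a partition which maximises one simple quantity.

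Several ingredients have earlier sources. Pushing a leftover into a small random set is the `cover down' step of iterative absorption, as in Barber, K\"uhn, Lo and Osthus~\cite{BKLO}. Lemma~\ref{lm:forests} follows the random partition approach to linear arboricity (see Alon and Spencer~\cite{AS}, and Ferber, Fox and Jain~\cite{FFJ}), with added control of the endpoints. Cut-dense graphs, connections through a random vertex set, and greedy routing which avoids overused vertices all appear in~\cite[Sections~3 and~5]{CFS}. Lemmas~\ref{lm:sturdy} and~\ref{lm:tying} adapt those arguments; see also Pokrovskiy~\cite{Pok} for random subsets of cut-dense graphs. An auxiliary vertex is used to turn cycles into paths in~\cite{GKO}, and edges between different parts are covered by matchings of even size in~\cite{GGKO}. The quantity maximised in Lemma~\ref{lm:partition} is a form of the objective in correlation clustering~\cite{BBC}. For other partitions into graphs without sparse cuts, see DeBiasio and Lo~\cite{DL}.

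\subsection{Organisation of the paper}

Section~\ref{sec:overview} outlines the argument, and Section~\ref{sec:notation} fixes notation and states the classical results that we quote. In Section~\ref{sec:prelim} we construct linear forests and tie them into cycles. Theorems~\ref{thm:n/2}--\ref{thm:eps} are proved in Section~\ref{sec:proofs}. Section~\ref{sec:remarks} contains two closing remarks.

\section{Proof overview of the main theorems}\label{sec:overview}

The central case is that of an Eulerian graph $G$ with no sparse cut. We decompose it into $\frac12\Delta(G)+o(n)$ cycles as follows.

\step{1}{Setting aside a small set and a sparse graph}
We choose a random set $W$ of about $n^{0.999}$ vertices, and a random graph $\Gamma\subseteq G$ of maximum degree $O(n^{0.99})$ which joins the other vertices to $W$.

\step{2}{Covering the bulk of the edges}
We split the edges outside $\Gamma\cup G[W]$ into $\frac12\Delta(G)+o(n)$ linear forests. Each forest has few paths and misses a part of $W$, so it can be tied into a single cycle through that part. This uses few edges of $\Gamma\cup G[W]$ at each vertex.

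\step{3}{Covering the rest of $\Gamma$}
Each vertex outside $W$ now has an even number of uncovered edges, all going to $W$. We pair them into paths of length two. Since $\Delta(\Gamma)$ is much smaller than $|W|$, these paths can be tied into $o(n)$ cycles using edges of $G[W]$.

\step{4}{Covering the rest of $G[W]$}
Repeatedly removing a longest cycle finishes the decomposition with $O(|W|\log|W|)=o(n)$ further cycles.

\medskip
The corresponding result for paths follows by adding one vertex of large degree. A general graph of linear minimum degree is first split into boundedly many parts $V_j$ with no sparse cut. Most edges between parts are grouped into large stars, each of which is attached to the part containing its leaves, and the rest are covered by $o(n)$ cycles and edges. The graph built on $V_j$ has maximum degree at most $|V_j|+o(n)$, so summing over $j$ gives $\frac n2+o(n)$.

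\section{Notation, definitions, and classical tools}\label{sec:notation}

\subsection{Notation}

Graphs are simple. Multigraphs have no loops, and two parallel edges count as a cycle. A \emph{decomposition} is a partition of the edge set. We write $G\setminus H$ for the result of deleting the edges of $H$ from $G$. A \emph{linear forest} is a union of vertex-disjoint paths, each with at least one edge; empty forests are always discarded. The notation $a\ll b$ means that $a>0$ is sufficiently small in terms of $b$, and the constants in a hierarchy are chosen from right to left. Constants implicit in $O(\cdot)$ are absolute. We assume throughout that $\alpha,\delta,p,\gamma\le1$.

Every Eulerian multigraph decomposes into cycles, and removing a cycle preserves the parity of all degrees. This gives the following.

\begin{fact}\label{fact:even}
If an Eulerian multigraph has a decomposition into $a$ cycles and $b$ edges, then it has a decomposition into at most $a+b$ cycles.
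\end{fact}

\subsection{Cut-density and sturdiness}

A graph $G$ is \emph{$\gamma$-cut-dense} if $e_G(A,B)\ge\gamma|A||B|$ for every partition $A,B$ of $V(G)$. If $G$ has $n$ vertices, this implies that its minimum degree is at least $\gamma(n-1)$. Since $\max\{|A|,|B|\}\ge\frac n2$, it also implies that
\begin{equation}\label{eq:cut}
G\setminus L\text{ is $\tfrac\gamma2$-cut-dense for every $L\subseteq G$ with $\Delta(L)\le\tfrac{\gamma n}4$.}
\end{equation}
A set $V$ of vertices of an $n$-vertex multigraph $G$ is a \emph{$\gamma$-hub} if $G[V]$ is simple and $\gamma$-cut-dense, and every vertex of $G$ has at least $\gamma n$ neighbours in $V$.

Let $m>0$. An \emph{$m$-deletion} removes at most $m$ vertices and the edges of a subgraph of maximum degree at most $m$. A graph $R$ is \emph{$m$-sturdy} if it has minimum degree at least $3m$ and is connected after every $m$-deletion. An $m$-sturdy graph $R$ on at most $n$ vertices has the following properties.
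\begin{enumerate}[(S1)]
\item $R$ is $m'$-sturdy for $0<m'\le m$, and $R\setminus L$ is $\frac m2$-sturdy whenever $\Delta(L)\le\frac m2$.
\item Adding a new vertex with at least $3m$ neighbours in $R$ gives an $m$-sturdy graph.
\item After an $m$-deletion, any two remaining vertices are joined by a path of length less than $\frac{3n}m$.
\end{enumerate}
The first two are immediate. For (S3), note that the minimum degree is still at least $m$, and that the neighbourhoods of every third vertex on a shortest path are disjoint.

\subsection{Classical tools}

K\"onig's theorem (see~\cite{BoMu}) states that a bipartite multigraph of maximum degree at most $d$ has a proper edge-colouring with $d$ colours. Walecki's construction (see~\cite{Als}) decomposes $K_k$, for even $k$, into $\frac k2$ Hamilton paths. All degrees in $K_k$ are odd, so each vertex is an endpoint of exactly one of these paths.

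Hoeffding's inequality~\cite{Hoe} shows that a sum $X$ of at most $n$ independent indicator variables satisfies
\begin{equation}\label{eq:Hoeffding}
\mathbb P\big[|X-\mathbb EX|\ge n^{0.6}\big]\le2\exp(-2n^{0.2}).
\end{equation}
We always combine this with a union bound over at most $n^3$ such sums. The only other result that we quote is Theorem~\ref{thm:Lovasz}, which is needed only for Theorem~\ref{thm:eps}.

\section{Preliminary results}\label{sec:prelim}

\subsection{Linear forests with few endpoints}

The first lemma will provide almost all of our cycles. It makes no assumption on the degrees of $H$.

\begin{lm}\label{lm:forests}
Let $n$ be sufficiently large and let $H$ be a graph on at most $n$ vertices. Then $H$ has a decomposition into at most $\frac12\Delta(H)+O(n^{0.9})$ linear forests such that each forest has at most $n^{0.9}$ paths, and each vertex is an endpoint of $O(n^{0.8})$ paths in total.
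\end{lm}

\begin{proof}
Let $k:=2\lceil n^{0.2}\rceil$ and $d:=\lceil\Delta(H)/k+n^{0.6}\rceil=O(n^{0.8})$. Assign each vertex independently and uniformly to one of $k$ classes. By \eqref{eq:Hoeffding}, we may assume that the number of neighbours of each vertex $v$ in each class is within $n^{0.6}$ of $d_H(v)/k$, and so is at most $d$. The edges inside the classes can then be split greedily into at most $2d$ matchings, in which each vertex is an endpoint at most $d$ times.

Decompose the complete graph on the set of classes into $\frac k2$ Hamilton paths. Consider one of them, say $U_1\dots U_k$. Let $D$ be the digraph consisting of the edges of $H$ between $U_j$ and $U_{j+1}$, directed towards $U_{j+1}$, for all $j<k$. Then $D$ is acyclic, and all indegrees $d^-(v)$ and outdegrees $d^+(v)$ are at most $d$.

Form a bipartite multigraph with two vertices $v^+,v^-$ for each $v\in V(H)$. It has a \emph{real} edge $u^+v^-$ for each edge of $D$ directed from $u$ to $v$, and $d-\max\{d^+(v),d^-(v)\}$ \emph{dummy} edges $v^+v^-$ for each $v$. By K\"onig's theorem it has a proper edge-colouring with $d$ colours. The real edges of one colour correspond to an acyclic digraph with all indegrees and outdegrees at most one, and hence to a linear forest in $H$.

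Suppose that $v$ is an endpoint in the forest of colour $c$. Then exactly one of $v^+,v^-$ meets a real edge of colour $c$. So no dummy edge $v^+v^-$ has colour $c$, and $c$ is missing at the other vertex. One of $v^+,v^-$ has degree $d$, and the other has degree $d-|d^+(v)-d^-(v)|$. Thus $v$ is an endpoint in at most $|d^+(v)-d^-(v)|$ of the $d$ forests. This is at most $d$ if $v\in U_1\cup U_k$, and at most $2n^{0.6}$ otherwise.

Do this for each Hamilton path. Including the matchings, we obtain at most $\frac{kd}2+2d=\frac12\Delta(H)+O(n^{0.8})$ forests. Each class is an end of only one Hamilton path, so each vertex is an endpoint at most $kn^{0.6}+2d=O(n^{0.8})$ times. In particular, there are $O(n^{1.8})$ paths in all. Finally, divide the paths of each forest into groups of size $\lfloor n^{0.9}\rfloor$ and at most one smaller group. This adds $O(n^{0.9})$ forests.
\end{proof}

For sparse leftovers, a greedy argument is enough.

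\begin{lm}\label{lm:short}
Let $\frac1n\le\eps\le1$. Let $\mathcal P$ be a set of edge-disjoint paths of length one or two on a set of $n$ vertices, with each vertex lying on at most $\eps n$ of them. Then $\mathcal P$ can be partitioned into at most $4\sqrt\eps n$ sets, each consisting of at most $\sqrt\eps n$ vertex-disjoint paths.
\end{lm}

\begin{proof}
Each path meets at most $3(\eps n-1)$ others, so we can greedily partition $\mathcal P$ into at most $3\eps n$ sets of vertex-disjoint paths. Divide each set into groups of size $\lfloor\sqrt\eps n\rfloor\ge\frac12\sqrt\eps n$ and at most one smaller group. Since $|\mathcal P|\le\frac12\eps n^2$, this adds at most $\sqrt\eps n$ sets.
\end{proof}

\subsection{Random subsets of a hub}

We will tie paths together inside sturdy graphs. These are supplied by the next lemma.

\begin{lm}\label{lm:sturdy}
Let $\frac1n\ll\gamma$ and $n^{-0.1}\le\rho\le1$, and put $m:=\gamma^2\rho n/8$. Let $V$ be a $\gamma$-hub of an $n$-vertex multigraph $G$, and let $S$ contain each vertex of $V$ independently with probability $\rho$. Then with probability at least $1-\frac1n$, every vertex of $G$ has at least $4m$ neighbours in $S$, and $G[S]$ is $m$-sturdy.
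\end{lm}

\begin{proof}
For each $x\in V$, we order $V$ as follows. First list the neighbours of $x$ in $V$, of which there are at least $\gamma n$. If $A\ne V$ is the set listed so far, then by cut-density some vertex of $V\setminus A$ has at least $\gamma|A|\ge\gamma^2n$ neighbours in $A$. List it next.

By \eqref{eq:Hoeffding}, the following hold with probability at least $1-\frac1n$. Every vertex of $G$ has at least $\gamma^2\rho n-n^{0.6}\ge4m$ neighbours in $S$. Moreover, for all non-adjacent $x,y\in V$, at least $4m$ neighbours of $y$ lie in $S$ and precede $y$ in the order for $x$.

Let $R$ be obtained from $G[S]$ by an $m$-deletion, and let $x\in V(R)$. Let $Z$ consist of the deleted vertices and the vertices joined to $x$ by an edge of the deleted subgraph, so $|Z|\le2m$. We show that every $y\in S\setminus Z$ lies in the component of $x$ in $R$, by induction along the order for $x$. This is clear if $y$ is adjacent to $x$ in $G$. Otherwise $y$ has at least $4m$ earlier neighbours in $S$. At least $m$ of them lie outside $Z$ and are still adjacent to $y$ in $R$, and we apply the induction hypothesis to one of these.

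So the component of $x$ misses at most $m$ vertices of $R$. As $R$ has minimum degree at least $2m$, there is no other component.
\end{proof}

The whole vertex set of a large $\gamma$-cut-dense graph is a $\frac\gamma2$-hub. Taking $\rho=1$ therefore gives the following.

\begin{cor}\label{cor:sturdy}
If $\frac1n\ll\gamma$, then every $\gamma$-cut-dense graph on $n$ vertices is $\frac{\gamma^2n}{32}$-sturdy.
\end{cor}

\subsection{Tying linear forests into cycles}

Let $F$ be a linear forest and $R$ a graph. We say that $F$ is \emph{$m$-closable in $R$} if its paths can be oriented and ordered cyclically so that the following holds. Whenever $x$ is the last vertex of a path and $y$ is the first vertex of the next one, some $m$-sturdy subgraph $R_{xy}\subseteq R$ contains $x$ and $y$, and contains at most $\frac m2$ vertices of $F$. (If $F$ is a single path, then $x$ and $y$ are its two ends.)

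\begin{lm}\label{lm:tying}
Let $0<\mu\le1$, $m:=\mu n$ and $s:=\mu^3n/100$. Let $R,F_1,\dots,F_k$ be edge-disjoint simple subgraphs of a multigraph on $n$ vertices. Suppose that
\begin{enumerate}[\upshape(i)]
\item each $F_i$ is a linear forest which has at most $s$ paths and is $m$-closable in $R$;
\item each vertex is an endpoint of at most $s$ paths in total.
\end{enumerate}
Then there is $L\subseteq R$ with $\Delta(L)\le m$ such that $L\cup F_1\cup\dots\cup F_k$ has a decomposition into $k$ cycles.
\end{lm}

\begin{proof}
We may assume that $s\ge1$, so $m\ge100$. For each $F_i$, and each pair $x,y$ as in the definition of closability, we choose an $(x,y)$-path in $R$ of length less than $\frac3\mu$, called a \emph{link}. We choose the links one at a time; by (ii), at most $\frac{ns}2$ are needed. Call a vertex \emph{busy} if it is an internal vertex of at least $\frac m4$ of the links chosen so far. A busy vertex will never be used as an internal vertex again. Hence the union $L$ of the links always satisfies
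\[
\Delta(L)\le2\left(\tfrac m4+1\right)+s\le m,
\]
and the number of busy vertices is at most $\frac{ns}2\cdot\frac3\mu\cdot\frac4m=0.06m$.

To choose the link for a pair $x,y$ of $F_i$, delete from $R_{xy}$ the edges of $L$ and the following vertices, except for $x$ and $y$ themselves:
\begin{itemize}
\item the busy vertices;
\item the vertices of $F_i$, of which $R_{xy}$ has at most $\frac m2$;
\item the internal vertices of earlier links for $F_i$, of which there are at most $\frac{3s}\mu\le0.03m$.
\end{itemize}
This is an $m$-deletion, so (S3) provides the link. By construction, the links are edge-disjoint and each $F_i$ forms a cycle together with its links.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

We treat graphs with a hub in Sections~\ref{sec:cycles} and~\ref{sec:paths}, and reduce graphs of linear minimum degree to this case in Section~\ref{sec:partition}. The theorems are deduced in Section~\ref{sec:final}.

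\subsection{Cycle decompositions of graphs with a hub}\label{sec:cycles}

The following lemma carries out the steps of Section~\ref{sec:overview}. We allow parallel edges for the sake of Corollary~\ref{cor:paths}.

\begin{lm}\label{lm:main}
Let $\frac1n\ll\gamma,\delta$. Let $G$ be an $n$-vertex multigraph with a $\gamma$-hub and with at most three edges between any two vertices. Then $G$ has a decomposition into at most $\frac12\Delta(G)+\delta n$ cycles and at most $\odd(G)+\delta n$ edges.
\end{lm}

\begin{proof}
Let $V$ be the hub, and put $\rho:=n^{-0.001}$ and $q:=\lceil n^{0.01}\rceil$.

\step{1}{Setting aside a small set and a sparse graph}
Put each vertex of $V$ into $W$ independently with probability $\rho$, and then assign each vertex of $W$ independently and uniformly to one of $W_1,\dots,W_q$. By \eqref{eq:Hoeffding} and by Lemma~\ref{lm:sturdy}, applied to $W$ and to each $W_i$, we can fix an outcome with the following properties.
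\begin{enumerate}[(a)]
\item $|W|\le2n^{0.999}$, and $G[W]$ is $\frac{\gamma^2\rho n}8$-sturdy.
\item For each $i$, the graph $G[W_i]$ is $n^{0.97}$-sturdy, and every vertex of $G$ has at least $n^{0.985}$ neighbours in $W_i$.
\end{enumerate}
Now colour the edges outside $G[W]$ with colours $1,\dots,q$. For each pair of vertices independently, the edges between them receive distinct colours, chosen uniformly at random. Let $\Gamma$ consist of the edges which, for some $i$, have colour $i$ and an endpoint in $W_i$. Let $H_i$ consist of the remaining edges of colour $i$. Then $G[W],\Gamma,H_1,\dots,H_q$ are simple graphs which decompose $G$. Each edge of $\Gamma$ has exactly one endpoint in $W$, and no edge of $H_i$ meets $W_i$.

A pair joined by $t$ coloured edges receives a given colour with probability $t/q$. So by (b) and \eqref{eq:Hoeffding}, we can fix a colouring with the following properties.
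\begin{enumerate}[(a),start=3]
\item $\Delta(H_i)\le\Delta(G)/q+n^{0.6}$ for each $i$, and $\Delta(\Gamma)\le4n^{0.99}$.
\item For each $i$, every vertex outside $W$ has at least $3n^{0.97}$ neighbours in $W_i$ in the graph $\Gamma$.
\end{enumerate}

\step{2}{Covering the bulk of the edges}
Apply Lemma~\ref{lm:forests} to each $H_i$. By (c), this gives at most $\frac12\Delta(G)+O(n^{0.91})$ linear forests in total. Each has at most $n^{0.9}$ paths, and each vertex is an endpoint $O(qn^{0.8})\le n^{0.9}$ times.

Let $R:=\Gamma\cup G[W]$, and let $F$ be one of the forests in $H_i$. Then $F$ is disjoint from $W_i$. By (b) and (d), every vertex of $F$ has at least $3n^{0.97}$ neighbours in $W_i$ in the graph $R$. So (b) and (S2) show that $R[W_i\cup\{x,y\}]$ is $n^{0.97}$-sturdy for all $x,y\in V(F)$. Hence $F$ is $n^{0.97}$-closable in $R$.

Apply Lemma~\ref{lm:tying} with $\mu=n^{-0.03}$, for which $s=n^{0.91}/100\ge n^{0.9}$. We obtain $L\subseteq R$ with $\Delta(L)\le n^{0.97}$, and a decomposition of $L\cup H_1\cup\dots\cup H_q$ into at most $\frac12\Delta(G)+O(n^{0.91})$ cycles.

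\step{3}{Covering the rest of $\Gamma$}
The uncovered edges at a vertex $x\notin W$ all lie in $\Gamma$, and their number has the same parity as $d_G(x)$. Pair them into paths of length two with midpoint $x$, leaving one edge unpaired if $d_G(x)$ is odd. The unpaired edges, of which there are at most $\odd(G)$, become single edges of our decomposition.

By (c), each vertex lies on at most $4n^{0.99}$ of the paths. So Lemma~\ref{lm:short}, with $\eps=4n^{-0.01}$, groups them into at most $8n^{0.995}$ linear forests, each with at most $2n^{0.995}$ paths. All the endpoints lie in $W$.

Let $\mu':=\gamma^2\rho/16$ and $R':=G[W]\setminus L$. By (a) and (S1), $R'$ is $\mu'n$-sturdy. Each forest has at most $6n^{0.995}\le\mu'n/2$ vertices, and so is $\mu'n$-closable in $R'$. Moreover,
\[
\frac{(\mu')^3n}{100}=\frac{\gamma^6n^{0.997}}{100\cdot16^3}\ge2n^{0.995}\ge4n^{0.99}.
\]
Thus Lemma~\ref{lm:tying} extends the forests to at most $8n^{0.995}$ edge-disjoint cycles, using edges of $R'$.

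\step{4}{Covering the rest of $G[W]$}
All the remaining edges lie inside $W$. Let $w:=|W|$. A graph with $w$ vertices and $e\ge2w$ edges has a subgraph of minimum degree at least $e/w$, and hence a cycle of length at least $e/w$. Removing this cycle leaves at most $(1-\frac1w)e$ edges. So after removing at most $\lceil w\log w\rceil$ cycles, we are left with fewer than $2w$ edges, which we take as single edges.

By (a), we have used at most $\frac12\Delta(G)+O(n^{0.999}\log n)$ cycles and at most $\odd(G)+4n^{0.999}$ edges in total.
\end{proof}

\subsection{Path decompositions of graphs with a hub}\label{sec:paths}

To obtain paths, we add a vertex whose degree forces it to lie on almost all the cycles.

\begin{cor}\label{cor:paths}
Let $\frac1n\ll\gamma,\delta$. Every $n$-vertex graph $G$ with a $\gamma$-hub has a decomposition into at most $\frac12\max\{\odd(G),\Delta(G)\}+\delta n$ paths.
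\end{cor}

\begin{proof}
Decreasing $\gamma$ if necessary, we may assume that $\gamma\le\frac\delta4$. Let $M:=\max\{\odd(G),\Delta(G)\}$. Choose a set $A$ of $\lceil\frac12(M-\odd(G))+\gamma n\rceil$ vertices, at least $\gamma n$ of which lie in the hub. Add a new vertex $z$, joined by one edge to each vertex of odd degree, and by two further edges to each vertex of $A$. The resulting multigraph $G'$ is Eulerian, has a $\frac\gamma2$-hub, and has at most three edges between any two vertices. The degree $d$ of $z$ satisfies $M+2\gamma n\le d\le M+2\gamma n+2$, so $\Delta(G')=d$.

By Lemma~\ref{lm:main} and Fact~\ref{fact:even}, $G'$ has a decomposition into at most $\frac d2+\frac{\delta n}4$ cycles. Exactly $\frac d2$ of them contain $z$. Delete $z$ from these, and split each of the others into two paths. After discarding paths with no edges, we have a decomposition of $G$ into at most $\frac d2+\frac{\delta n}2\le\frac M2+\delta n$ paths.
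\end{proof}

\subsection{Splitting a dense graph into graphs with hubs}\label{sec:partition}

In the next lemma the graphs $G_j$ may share vertices, but their hubs are disjoint.

\begin{lm}\label{lm:partition}
Let $\frac1n\ll\eta\ll\alpha,\delta$, and let $G$ be an $n$-vertex graph of minimum degree at least $\alpha n$. Then there are a partition $V_1,\dots,V_r$ of $V(G)$, and a decomposition of $G$ into at most $\delta n$ cycles, at most $\delta n$ edges and graphs $G_1,\dots,G_r$, such that for each $j$,
\begin{enumerate}[\upshape(i)]
\item $|V_j|\ge\frac{\alpha n}2$ and $V_j$ is an $\eta$-hub of $G_j$;
\item $\Delta(G_j)\le|V_j|+\frac{\delta n}r$;
\item every vertex of $G_j$ outside $V_j$ has even degree in $G_j$.
\end{enumerate}
\end{lm}

\begin{proof}
Choose $\mu$ and $\gamma$ with $\eta\ll\mu\ll\gamma\ll\alpha,\delta$.

\step{1}{Choosing the partition}
Among all partitions of $V(G)$ into any number of non-empty parts, let $V_1,\dots,V_r$ maximise
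\[
\sum_{j=1}^r\left(e(G[V_j])-\gamma\binom{|V_j|}2\right).
\]
Splitting a part does not increase this sum, so each $G[V_j]$ is $\gamma$-cut-dense. Merging two parts does not increase it either, so $e_G(V_i,V_j)\le\gamma|V_i||V_j|$ for $i\ne j$. Call an edge between different parts \emph{crossing}. There are at most $\frac12\gamma n^2$ crossing edges, and at most $\gamma n|V_j|$ of them meet $V_j$. So some vertex of $V_j$ has at least $(\alpha-\gamma)n$ neighbours in $V_j$. Hence $|V_j|\ge\frac{\alpha n}2$ and $r\le\frac2\alpha$.

\step{2}{Attaching large stars}
Initially all crossing edges are unassigned. Choose $j$ and $x\notin V_j$ so that the number $t$ of unassigned edges between $x$ and $V_j$ is as large as possible. If $t<\eta n+1$, stop. Otherwise assign $2\lfloor\frac t2\rfloor\ge\eta n$ of these edges to $V_j$, and repeat. The edges assigned in one round form a star with centre $x$ and leaves in $V_j$.

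The value of $t$ never increases. Each round with $t\ge\sqrt\gamma n$ assigns at least $\frac12\sqrt\gamma n$ edges, so there are at most $\sqrt\gamma n$ such rounds. After them, every vertex meets at most $r\sqrt\gamma n$ unassigned crossing edges. Therefore
\begin{equation}\label{eq:leaves}
\text{each vertex is a leaf of at most $(r+1)\sqrt\gamma n\le\tfrac{\delta n}r$ stars.}
\end{equation}

\step{3}{Covering the other crossing edges}
For $i<j$, the unassigned edges between $V_i$ and $V_j$ form a graph of maximum degree at most $2\eta n$. By Lemma~\ref{lm:short}, it splits into at most $6\sqrt\eta n$ matchings, each of size at most $2\sqrt\eta n$. Over all $i<j$, this gives at most $3r^2\sqrt\eta n\le\delta n$ matchings. Remove one edge from each matching of odd size, and take the removed edges as the single edges of our decomposition.

Let $R:=G[V_1]\cup\dots\cup G[V_r]$. Each $G[V_j]$ is $\mu n$-sturdy by Corollary~\ref{cor:sturdy}. Given a matching of even size between $V_i$ and $V_j$, orient its edges alternately towards $V_j$ and towards $V_i$. Then, cyclically, each edge ends in the part where the next one starts. As the matching has at most $4\sqrt\eta n\le\frac{\mu n}2$ vertices, it is $\mu n$-closable in $R$. Each vertex lies in at most $2r\eta n$ of the matchings, and $2r\eta,2\sqrt\eta\le\mu^3/100$. So Lemma~\ref{lm:tying} gives $L\subseteq R$ with $\Delta(L)\le\mu n$ such that $L$ and the matchings together decompose into at most $\delta n$ cycles.

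Let $G_j$ be the union of $G[V_j]\setminus L$ and the stars assigned to $V_j$. By \eqref{eq:cut}, $G[V_j]\setminus L$ is $\frac\gamma2$-cut-dense, and in particular has minimum degree at least $\eta n$. Each star has an even number of edges, and at least $\eta n$ of them. This gives (i) and (iii). The centre of a star has degree at most $|V_j|$ in $G_j$, so (ii) follows from \eqref{eq:leaves}.
\end{proof}

\subsection{Deducing the theorems}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:n/2}]
Let $\frac1n\ll\eta\ll\alpha,\delta$, and apply Lemma~\ref{lm:partition} with $\frac\delta{10}$ in place of $\delta$. Let $T$ be the set of single edges obtained. Note that $r\le\frac2\alpha$ and $\odd(G_j)\le|V_j|$ for each $j$. Hence
\begin{equation}\label{eq:sum}
\sum_{j=1}^r\max\{\odd(G_j),\Delta(G_j)\}\le n+\frac{\delta n}{10}.
\end{equation}
Each $G_j$ has at least $\frac{\alpha n}2$ vertices, so we may apply Lemma~\ref{lm:main} and Corollary~\ref{cor:paths} to it with $\eta$ and $\frac{\alpha\delta}{20}$ in place of $\gamma$ and $\delta$. In either case, the $r$ error terms sum to at most $\frac{\delta n}{10}$.

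By Corollary~\ref{cor:paths} and \eqref{eq:sum}, the graphs $G_j$ together decompose into at most $\frac n2+\frac{\delta n}5$ paths. The cycles and edges from Lemma~\ref{lm:partition} need at most $\frac{3\delta n}{10}$ more. This proves (i).

Next, let $v\in V_j$ be a vertex which meets no edge of $T$. It has even degree in every cycle, and in every $G_i$ with $i\ne j$. So its degrees in $G_j$ and in $G$ have the same parity. It follows that $\sum_j\odd(G_j)\le\odd(G)+2|T|$. Applying Lemma~\ref{lm:main} to each $G_j$, we obtain a decomposition of $G$ into at most $\frac n2+\frac{\delta n}2$ cycles and at most $\odd(G)+3|T|+\frac{\delta n}{10}\le\odd(G)+\frac{\delta n}2$ edges. This proves (iii), and (ii) follows by Fact~\ref{fact:even}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Delta/2}]
Let $A,B$ partition $V(G)$, with $|A|\le|B|$. If $|A|\ge\frac{\alpha n}2$, then $e_G(A,B)\ge p|A||B|$. Otherwise each vertex of $A$ has at least $\frac{\alpha n}2$ neighbours in $B$. So $V(G)$ is a $\min\{p,\frac\alpha2\}$-hub of $G$. Now (i) follows from Corollary~\ref{cor:paths}, and (ii) from Lemma~\ref{lm:main} and Fact~\ref{fact:even}.
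\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
Let $\frac1n\ll\eps\ll\mu\ll p,\delta$. Let $X$ be the set of vertices of degree less than $\frac{pn}2$, and let $V:=V(G)\setminus X$. Then $|X|<\eps n$, since a set of $\lceil\eps n\rceil$ vertices of $X$ would violate weak quasirandomness. Let $A,B$ partition $V$, with $|A|\le|B|$. If $|A|<\eps n$, then each vertex of $A$ has at least $\frac{pn}4$ neighbours in $B$. Otherwise
\[
e_G(A,B)\ge e_G(A,B\cup X)-|A||X|\ge|A|(p|B|-\eps n)\ge\tfrac p2|A||B|.
\]
So $G[V]$ is $\frac p4$-cut-dense, and thus $\mu n$-sturdy by Corollary~\ref{cor:sturdy}.

Let $Y$ be the set of vertices in $X$ with fewer than $\eps n$ neighbours in $V$. For each $y\in Y$, pair the edges between $y$ and $V$ into paths of length two, leaving at most one edge unpaired. Every vertex lies on at most $\eps n$ of these paths, so Lemma~\ref{lm:short} groups them into at most $4\sqrt\eps n$ linear forests, each with at most $\sqrt\eps n$ paths. These forests are $\mu n$-closable in $G[V]$. By Lemma~\ref{lm:tying}, there is $L\subseteq G[V]$ with $\Delta(L)\le\mu n$ such that $L$ and the forests together decompose into at most $4\sqrt\eps n$ cycles, and so into at most $8\sqrt\eps n$ paths. The unpaired edges form at most $\eps n$ paths. By Theorem~\ref{thm:Lovasz}, $G[X]$ also decomposes into at most $\eps n$ paths.

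The remaining edges form a graph $G'$ on $V(G)\setminus Y$. By \eqref{eq:cut} and the choice of $Y$, the set $V$ is an $\eps$-hub of $G'$. A vertex of $V$ has degrees of the same parity in $G'$ and $G$ unless it meets an unpaired edge, so $\odd(G')\le\odd(G)+|Y|+|X\setminus Y|\le\odd(G)+\eps n$. We apply Corollary~\ref{cor:paths} to $G'$ with $\frac\delta2$ in place of $\delta$. In total, the number of paths is at most
\[
\tfrac12\max\{\odd(G),\Delta(G)\}+\tfrac{\delta n}2+8\sqrt\eps n+3\eps n\le\tfrac12\max\{\odd(G),\Delta(G)\}+\delta n.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{The size of $n_0$}

Each relation $a\ll b$ in our proofs stands for finitely many inequalities of the form $a\le cb^C$, where $c,C>0$ are absolute constants. (The logarithm in Lemma~\ref{lm:main} is absorbed by a small power of $n$.) So $n_0$ in Theorem~\ref{thm:n/2} can be taken to be polynomial in $\frac1\alpha$ and $\frac1\delta$, whereas a proof through the regularity lemma gives a bound of tower type. The argument does not reach much sparser graphs, since Step~3 of the proof of Lemma~\ref{lm:main} needs $G[W]$ to be fairly dense.

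\subsection{Cycles in Theorem~\ref{thm:eps}}

It was conjectured in~\cite{GGKO} that an Eulerian graph as in Theorem~\ref{thm:eps} has a decomposition into at most $\frac12\Delta(G)+\delta n$ cycles, and this was shown there to be equivalent to the Erd\H{o}s--Gallai conjecture. It therefore now follows from~\cite{Kim,OAI}. In our proof, the one place where a cycle version would need that result is the decomposition of $G[X]$, about which nothing is known except that $X$ is small.

\begin{thebibliography}{99}

\bibitem{AS}
N.~Alon and J.~H. Spencer, \emph{The Probabilistic Method}, 4th edition, Wiley, 2016.

\bibitem{Als}
B.~Alspach, The wonderful Walecki construction, \emph{Bull. Inst. Combin. Appl.} 52 (2008), 7--20.

\bibitem{BBC}
N.~Bansal, A.~Blum and S.~Chawla, Correlation clustering, \emph{Machine Learning} 56 (2004), 89--113.

\bibitem{BKLO}
B.~Barber, D.~K\"uhn, A.~Lo and D.~Osthus, Edge-decompositions of graphs with high minimum degree, \emph{Adv. Math.} 288 (2016), 337--385.

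\bibitem{BoMu}
J.~A. Bondy and U.~S.~R. Murty, \emph{Graph Theory}, Springer, 2008.

\bibitem{BM}
M.~Buci\'c and R.~Montgomery, Towards the Erd\H{o}s--Gallai cycle decomposition conjecture, \emph{Adv. Math.} 437 (2024), 109434.

\bibitem{CFS}
D.~Conlon, J.~Fox and B.~Sudakov, Cycle packing, \emph{Random Structures Algorithms} 45 (2014), 608--626.

\bibitem{DL}
L.~DeBiasio and A.~Lo, Spanning trees with few branch vertices, arXiv:1709.04937.

\bibitem{EGP}
P.~Erd\H{o}s, A.~W. Goodman and L.~P\'osa, The representation of a graph by set intersections, \emph{Canad. J. Math.} 18 (1966), 106--112.

\bibitem{FFJ}
A.~Ferber, J.~Fox and V.~Jain, Towards the linear arboricity conjecture, \emph{J. Combin. Theory Ser. B} 142 (2020), 56--79.

\bibitem{GGKO}
A.~Gir\~ao, B.~Granet, D.~K\"uhn and D.~Osthus, Path and cycle decompositions of dense graphs, \emph{J. London Math. Soc.} 104 (2021), 1085--1134.

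\bibitem{GKO}
S.~Glock, D.~K\"uhn and D.~Osthus, Optimal path and cycle decompositions of dense quasirandom graphs, \emph{J. Combin. Theory Ser. B} 118 (2016), 88--108.

\bibitem{Hoe}
W.~Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{Kim}
J.~Kim, A proof of the Erd\H{o}s--Gallai cycle decomposition conjecture, arXiv:2610.07840.

\bibitem{KO}
D.~K\"uhn and D.~Osthus, Hamilton decompositions of regular expanders: a proof of Kelly's conjecture for large tournaments, \emph{Adv. Math.} 237 (2013), 62--146.

\bibitem{Lov}
L.~Lov\'asz, On covering of graphs, in \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, Academic Press, 1968, 231--236.

\bibitem{OAI}
OpenAI, A linear cycle-and-edge decomposition of every graph, preprint, September 2026, \url{github.com/openai/math}.

\bibitem{Pok}
A.~Pokrovskiy, Hyperstability in the Erd\H{o}s--S\'os conjecture, arXiv:2409.15191.

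\end{thebibliography}

\end{document}
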